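\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\scalar}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{exm}{Example}

\begin{document}

\title[Nash Inequalities and Subordination]{\bfseries Nash Inequalities and
Subordination:\\ A proof by the mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schilling and Wang that a Nash-type
inequality passes from a generator $A$ to every Bernstein function $f(A)$.
The proof covers symmetric and non-symmetric semigroups, with the original
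hypotheses and constants. It uses the mean value theorem and the definition of
the subordinate semigroup; no differential inequality has to be solved. As an
application, we find the optimal constants in the symmetric case.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The purpose of this note is to derive the stability of Nash-type inequalities
under Bochner's subordination from one application of the mean value theorem.

We first recall the setting. Let $(X,m)$ be a $\sigma$-finite measure space,
let $\|\cdot\|_p$ be the norm of $L^p=L^p(X,m)$, and let $\scalar{\cdot,\cdot}$
be the scalar product of $L^2$. Throughout, $(T_t)_{t\ge0}$ is a strongly
continuous contraction semigroup on $L^2$ such that
$$
    \|T_tu\|_1\le\|u\|_1,\qquad t\ge0,\; u\in L^1\cap L^2.
$$
Its generator is $Au=\lim_{t\to0}(u-T_tu)/t$, defined on the set $D(A)$ where
this limit exists in $L^2$.

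A \emph{Bernstein function} is a smooth function $f:(0,\infty)\to[0,\infty)$
with $(-1)^{n-1}f^{(n)}\ge0$ for all $n\ge1$. To each such $f$ there belongs a
unique vaguely continuous convolution semigroup $(\mu_t)_{t\ge0}$ of measures
on $[0,\infty)$ with
\begin{equation}\label{laplace}
    \mu_t[0,\infty)\le1
    \quad\text{and}\quad
    \int_{[0,\infty)}e^{-s\lambda}\,\mu_t(ds)=e^{-tf(\lambda)},\qquad\lambda>0.
\end{equation}
The \emph{subordinate semigroup} and its generator are defined by
\begin{equation}\label{subordinate}
    T_t^fu=\int_{[0,\infty)}T_su\,\mu_t(ds),
    \qquad
    f(A)u=\lim_{t\to0}\frac{u-T_t^fu}{t},
\end{equation}
where $D(f(A))$ is again the set on which the limit exists; see
\cite[Chapters 5 and 13]{SSV}.

We shall prove the following two theorems of Schilling and Wang
\cite[Theorems 1 and 3]{SW}. In both, $B:(0,\infty)\to(0,\infty)$ is an
arbitrary non-decreasing function.

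\begin{theorem}\label{th1}\textup{\bfseries(symmetric case)}
    Let the operators $T_t$ be symmetric, and suppose that
    $$
        \|u\|_2^2\,B\big(\|u\|_2^2\big)\le\scalar{Au,u},
        \qquad u\in D(A),\;\|u\|_1=1.
    $$
    Then every Bernstein function $f$ satisfies
    \begin{equation}\label{sym}
        \frac{\|u\|_2^2}{2}\,f\left(B\left(\frac{\|u\|_2^2}{2}\right)\right)
        \le\scalar{f(A)u,u},
        \qquad u\in D(f(A)),\;\|u\|_1=1.
    \end{equation}
\end{theorem}

\begin{remark}
The first result of this kind, for $f(\lambda)=\lambda^\alpha$, is due to
Bendikov and Maheux \cite{BM}. We know of two proofs for general $f$.

Schilling and Wang \cite{SW} solve a nonlinear differential inequality for
$\|T_tu\|_2^2$ in terms of a primitive of $1/(2xB(x))$ and its inverse. They
insert the solution into Phillips' formula for $f(A)$ on the core $D(A)$,
transform the resulting integral, and compare it with $f$ through the
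integrated tail of the L\'evy measure.

Gentil and Maheux \cite{GM} treat symmetric semigroups, and their proof is the
closest to ours. A Legendre transform turns the Nash-type inequality into a
family of super-Poincar\'e inequalities. Following F.-Y.~Wang \cite{W}, these
are integrated to decay estimates, which are then subordinated. A second
Legendre transform and a comparison lemma lead back to \eqref{sym}. The result
\cite[Theorem 1.2\,(ii)]{GM} is stated for bijective $f$ and for a
super-Poincar\'e rate function which is a differentiable bijection of
$(0,\infty)$.
\end{remark}

Without symmetry, only the constants change.

\begin{theorem}\label{th2}\textup{\bfseries(non-symmetric case)}
    Suppose that
    \begin{equation}\label{nash}
        \|u\|_2^2\,B\big(\|u\|_2^2\big)\le\Re\scalar{Au,u},
        \qquad u\in D(A),\;\|u\|_1=1.
    \end{equation}
    Then every Bernstein function $f$ satisfies
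    $$
        \frac{\|u\|_2^2}{4}\,f\left(2B\left(\frac{\|u\|_2^2}{2}\right)\right)
        \le\Re\scalar{f(A)u,u},
        \qquad u\in D(f(A)),\;\|u\|_1=1.
    $$
\end{theorem}

\begin{remark}
(i) For a given $u$, both conclusions involve just one value of $B$, the one at
$\rho=\|u\|_2^2/2$. So there is no need to follow the decay of the semigroup.
At a given time $s$ we only ask whether $\|T_su\|_2^2$ has reached the level
$\rho$. If it has, it has dropped by at least $\rho$. If it has not, the mean
value theorem shows that it has dropped by at least $2s\rho B(\rho)$. This
alternative replaces the differential inequalities of both earlier proofs. The
L\'evy measure, Phillips' formula, super-Poincar\'e inequalities and Legendre
transforms do not appear.

\medskip\noindent
(ii) The other ingredients are known. Differentiating $\|T_tu\|_2^2$ goes back
to Nash \cite{N}. The level $\|u\|_2^2/2$ and the bound
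$1-e^{-x}\le\min\{1,x\}$ occur in the integral estimates of \cite{SW}. Our last
step, in which an exponential bound for $\scalar{T_su,u}$ is integrated against
$\mu_t$ and differentiated at $t=0$, is that of \cite[Section 2.2]{GM}.
\end{remark}

Section \ref{section2} contains the mean value argument, and Section
\ref{section3} deduces the two theorems. Section \ref{section4}, which is not
needed for these proofs, determines the optimal constants and answers a
question from \cite{BM}.

\section{Preliminaries}\label{section2}

We use two textbook facts about strongly continuous semigroups. If $u\in D(A)$,
then $T_tu\in D(A)$ and $\frac{d}{dt}T_tu=-AT_tu$. For every $u\in L^2$, the
averages $u_n=n\int_0^{1/n}T_tu\,dt$ belong to $D(A)$ and converge to $u$ in
$L^2$.

\begin{lemma}\label{lemma}
    Assume \eqref{nash}. Let $s,\rho>0$, and let $u\in L^2$ satisfy
    $\|u\|_1\le1$ and $\|T_su\|_2^2>\rho$. Then
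    $$
        \|u\|_2^2-\|T_su\|_2^2\ge2s\rho B(\rho).
    $$
\end{lemma}

\begin{proof}
Let first $u\in D(A)$. The mean value theorem for $t\mapsto\|T_tu\|_2^2$ gives
some $\xi\in(0,s)$ such that
$$
    \|u\|_2^2-\|T_su\|_2^2=2s\Re\scalar{Av,v},\qquad v=T_\xi u.
$$
By contractivity, $\|v\|_2^2\ge\|T_su\|_2^2>\rho$ and $0<\|v\|_1\le1$. Hence
\eqref{nash}, applied to $v/\|v\|_1$, yields
\begin{equation}\label{once}
    \Re\scalar{Av,v}
    \ge\|v\|_2^2\,B\left(\frac{\|v\|_2^2}{\|v\|_1^2}\right)
    \ge\|v\|_2^2\,B(\rho)
    \ge\rho B(\rho),
\end{equation}
which proves the claim for $u\in D(A)$.

For general $u$ we have $\|u_n\|_1\le1$, because $\{w\in L^2:\|w\|_1\le1\}$ is
convex and, by Fatou's lemma, closed in $L^2$. Moreover, $\|T_su_n\|_2^2>\rho$
for large $n$. Apply the claim to $u_n$, with the same $\rho$, and let
$n\to\infty$.
\end{proof}

\section{Proof of the main theorems}\label{section3}

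Under the hypotheses of either theorem, \eqref{nash} holds. Fix $u\in D(f(A))$
with $\|u\|_1=1$, and put $\rho=\|u\|_2^2/2$ and $\lambda=B(\rho)$. For each
$s>0$, either $\|T_su\|_2^2\le\rho$, or Lemma \ref{lemma} applies. In both cases
$$
    2\rho-\|T_su\|_2^2\ge\rho\min\{1,2s\lambda\}\ge\rho\big(1-e^{-2s\lambda}\big).
$$
Thus, the case $s=0$ being trivial,
\begin{equation}\label{key}
    \|T_su\|_2^2\le\rho\big(1+e^{-2s\lambda}\big),\qquad s\ge0.
\end{equation}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th1}]
By symmetry and \eqref{key},
$$
    \scalar{T_su,u}=\|T_{s/2}u\|_2^2\le\rho\big(1+e^{-s\lambda}\big).
$$
Integrating against $\mu_t(ds)$ and using \eqref{laplace}, we get
$\scalar{T_t^fu,u}\le\rho(1+e^{-tf(\lambda)})$. So, by \eqref{subordinate},
\[
    \scalar{f(A)u,u}
    =\lim_{t\to0}\frac{2\rho-\scalar{T_t^fu,u}}{t}
    \ge\rho\lim_{t\to0}\frac{1-e^{-tf(\lambda)}}{t}
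    =\rho f(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th2}]
Now \eqref{key} gives
$$
    \Re\scalar{T_su,u}\le\frac{\|u\|_2^2+\|T_su\|_2^2}{2}
    \le\frac\rho2\big(3+e^{-2s\lambda}\big).
$$
Hence $\Re\scalar{T_t^fu,u}\le\frac\rho2(3+e^{-tf(2\lambda)})$ by
\eqref{laplace}, and
\[
    \Re\scalar{f(A)u,u}
    =\lim_{t\to0}\frac{2\rho-\Re\scalar{T_t^fu,u}}{t}
    \ge\frac\rho2\lim_{t\to0}\frac{1-e^{-tf(2\lambda)}}{t}
    =\frac\rho2\,f(2\lambda).\qedhere
\]
\end{proof}

\begin{remark}
As in \cite{SW} and \cite{GM}, the $L^1$-norm plays no special role. Let
$K\subset L^2$ be a closed convex set with $T_tK\subset K$ for all $t$, and
suppose that the inequality in \eqref{nash} holds for all non-zero
$u\in K\cap D(A)$. The same proof gives the conclusions of the two theorems for
all non-zero $u\in K\cap D(f(A))$. In the symmetric case $K$ need not be closed
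or convex, since one can approximate $u$ by $T_{1/n}u\in K\cap D(A)$.
\end{remark}

\section{Applications}\label{section4}

\subsection{Optimal constants}

Applying the mean value theorem to the logarithm of the norm improves both
theorems.

\begin{proposition}\label{sharp}
    Assume \eqref{nash} and let $0<\varepsilon<1$. Let
    $0<c\le1-\sqrt\varepsilon$ or, if the operators $T_t$ are symmetric,
    $0<c\le1-\varepsilon$. Then every Bernstein function $f$ satisfies
    $$
        c\,\|u\|_2^2\,f\left(\frac{B(\varepsilon\|u\|_2^2)}{c}\right)
        \le\Re\scalar{f(A)u,u},
        \qquad u\in D(f(A)),\;\|u\|_1=1.
    $$
\end{proposition}

\begin{proof}
In the situation of Lemma \ref{lemma}, with $u\in D(A)$, the function
$t\mapsto\log\|T_tu\|_2^2$ is differentiable on $[0,s]$. The mean value theorem
and \eqref{once} give, for some $v=T_\xi u$ with $0<\xi<s$,
$$
    \log\frac{\|u\|_2^2}{\|T_su\|_2^2}
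    =2s\,\frac{\Re\scalar{Av,v}}{\|v\|_2^2}\ge2sB(\rho).
$$
The inequality between the outer terms extends to $u\notin D(A)$ by the same
approximation as in the lemma.

Now fix $u\in D(f(A))$ with $\|u\|_1=1$, and put $r=\|u\|_2^2$,
$\rho=\varepsilon r$ and $\lambda=B(\rho)$. We have shown that
$\|T_su\|_2^2\le r\max\{\varepsilon,e^{-2s\lambda}\}$ for all $s\ge0$. By the
Cauchy--Schwarz inequality, or by $\scalar{T_su,u}=\|T_{s/2}u\|_2^2$ in the
symmetric case,
$$
    \Re\scalar{T_su,u}\le r\max\big\{1-c,\,e^{-s\lambda}\big\}
    \le r\big(1-c+c\,e^{-s\lambda/c}\big);
$$
the second inequality holds because the exponential function is convex. By
\eqref{laplace} it follows that
$\Re\scalar{u-T_t^fu,u}\ge cr(1-e^{-tf(\lambda/c)})$. Divide by $t$ and let
$t\to0$.
\end{proof}

Taking $\varepsilon=1/2$, with $c=1/2$ and $c=1/4$ respectively, we see that
the argument of $f$ may be doubled in Theorems \ref{th1} and \ref{th2}. In the
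symmetric case, a two-point space shows that Proposition \ref{sharp} cannot be
improved by changing the constants.

\begin{exm}
Let $R>1$ and $0<a<b$. Let $m$ be the probability measure on $X=\{0,1\}$ with
$m(\{0\})=1/R$, write $Pu=\int u\,dm$, and set $A=aP+b(I-P)$. The operators
$$
    T_t=e^{-bt}I+\big(e^{-at}-e^{-bt}\big)P
$$
are symmetric, they are contractions on $L^1$ and $L^2$, and
$f(A)=f(a)P+f(b)(I-P)$. If $\|u\|_1=1$, then $\|u\|_2\ge1$ and
$$
    \scalar{Au,u}=b\|u\|_2^2-(b-a)|Pu|^2\ge b\|u\|_2^2-(b-a).
$$
So \eqref{nash} holds with the increasing function given by $B(x)=ax$ for
$x\le1$ and $B(x)=b-(b-a)/x$ for $x\ge1$. The function $w=R\,\mathbf 1_{\{0\}}$
satisfies
\begin{equation}\label{test}
    \|w\|_1=1,\qquad\|w\|_2^2=R,\qquad\scalar{f(A)w,w}=f(a)+(R-1)f(b).
\end{equation}
\end{exm}

\begin{proposition}\label{optimal}
    Let $0<\varepsilon<1$ and $c_1,c_2>0$. Theorem \ref{th1} remains true with
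    the left-hand side of \eqref{sym} replaced by
    $c_1\|u\|_2^2\,f\big(c_2B(\varepsilon\|u\|_2^2)\big)$ if and only if
    $$
        c_1\le1-\varepsilon\quad\text{and}\quad c_1c_2\le1.
    $$
\end{proposition}

\begin{proof}
The conditions are sufficient by Proposition \ref{sharp} with $c=c_1$, since
$f$ is non-decreasing. Conversely, use \eqref{test} with $b=1$,
$R>1/\varepsilon$ and $f(\lambda)=\lambda^\alpha$, $0<\alpha\le1$. Letting
$a\to0$, we obtain
$$
    c_1\,c_2^\alpha\left(1-\frac1{\varepsilon R}\right)^{\alpha}\le1-\frac1R.
$$
With $\alpha=1$ and $R\to\infty$ this gives $c_1c_2\le1$. Letting first
$\alpha\to0$ and then $R\downarrow1/\varepsilon$ gives $c_1\le1-\varepsilon$.
\end{proof}

Proposition \ref{optimal} concerns constants which do not depend on $f$. A
particular $f$ may admit better ones; see \cite[Theorem 2.1]{BM} for the square
root. We make no claim of optimality in the non-symmetric case.

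\subsection{A question of Bendikov and Maheux}

In \cite[Section 1]{BM} it is asked for which Bernstein functions the Nash-type
inequality is inherited with no loss in the constants. The same example gives
the answer.

\begin{proposition}
    Let $f$ be a Bernstein function. The inequality
    $$
        \|u\|_2^2\,f\big(B(\|u\|_2^2)\big)\le\scalar{f(A)u,u},
        \qquad u\in D(f(A)),\;\|u\|_1=1,
    $$
    holds for all $(T_t)_{t\ge0}$ and $B$ as in Theorem \ref{th1} if and only
    if $f$ is affine.
\end{proposition}

\begin{proof}
If $f(\lambda)=p+q\lambda$ with $p,q\ge0$, then $f(A)=pI+qA$ and the inequality
is immediate. Conversely, \eqref{test} with $R=2$ gives
$2f\big(\frac{a+b}2\big)\le f(a)+f(b)$ for all $0<a<b$. Being continuous, $f$
is therefore convex. It is also concave, and so it is affine.
\end{proof}

The answer is the same if one requires $B(x)\to\infty$ as $x\to\infty$, as in
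\cite{BM}. Indeed, for $R=2$ we have $\|u\|_2^2\le2\|u\|_1^2$, so $B$ may be
increased freely on $(2,\infty)$. In particular, for
$f(\lambda)=\lambda^\alpha$ with $0<\alpha<1$, the loss in the constants which
\cite[Remark 2]{SW} points out in the proof of \cite[Theorem 1.3]{BM} cannot be
avoided altogether.

\end{document}
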